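# Coupling and mollification: a short proof of the viscosity characterisation for controlled Volterra diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possamaï and Talbi characterise the value function of a Volterra control problem, lifted to a Sobolev space, as the unique viscosity solution of a Bellman equation. They invoke the general Hilbert-space theory, which rests on the Crandall–Ishii lemma. We give a short direct proof that needs only basic Itô calculus. The main step couples the state with a finite-dimensional Gaussian process and mollifies an inf-convolution. We also show that the printed statement needs a compactness hypothesis, which its proof asserts but which can fail. Our proof gives the theorem under that hypothesis. For Volterra-type rewards it gives the theorem with no compactness hypothesis.

## 1. Results and previous work

### Setting

Let $(H,\|\cdot\|)$ be a separable Hilbert space, $A$ a Polish space and $W$ a $d$-dimensional Brownian motion. A control $\alpha$ is a progressively measurable $A$-valued process. The state $X=X^{t,x,\alpha}$ solves
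$$dX_r=B(r,X_r,\alpha_r)\,dr+\Sigma(r,X_r,\alpha_r)\,dW_r,\qquad X_t=x,$$
where $B$ takes values in $H$ and $\Sigma$ in $H^d$. Norms on products are Euclidean. Put
$$J_{t,s}(x,\alpha;g)=\mathbb E\Big[\int_t^sF(r,X_r,\alpha_r)\,dr+g(X_s)\Big],\qquad V(t,x)=\sup_\alpha J_{t,T}(x,\alpha;G).$$
We assume the following throughout.

**(H1)** The map $\Gamma=(B,\Sigma)$ is continuous. It is Lipschitz with linear growth in $x$, uniformly in $(t,a)$. For each $x$, it is continuous in $t$ uniformly in $a$.

**(H2)** $F$ is Borel. The functions $F(\cdot,\cdot,a)$ and $G$ have polynomial growth and are uniformly continuous on bounded sets, uniformly in $a$.

For $\gamma\in H^d$ write $D^2\varphi[\gamma]=\sum_iD^2\varphi(\gamma_i,\gamma_i)$, and set
$$\mathcal L^a\varphi=\partial_t\varphi+D\varphi[B(\cdot,\cdot,a)]+\tfrac12D^2\varphi[\Sigma(\cdot,\cdot,a)]+F(\cdot,\cdot,a).$$
The Bellman equation is $\sup_a\mathcal L^au=0$, with $u(T,\cdot)=G$.

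A *subsolution* is an upper semicontinuous $u$ of polynomial growth such that $u(T,\cdot)\le G$ and, for every $\varphi\in C^{1,2}$, we have $\sup_a\mathcal L^a\varphi\ge0$ at each local maximum of $u-\varphi$ in $[0,T)\times H$. *Supersolutions* are defined symmetrically, and a *solution* is both. By a cut-off, $\varphi$ need only be defined near the point.

Uniqueness uses one more condition. "Bounded" always refers to $\|\cdot\|$.

**(C)** There is an inner product $x\cdot y$ on $H$, with norm $|x|\le\|x\|$, for which:

- $\Gamma$ is Lipschitz in $x$, with $|\cdot|$ on both sides, uniformly in $(t,a)$;
- $F(t,\cdot,a)$ and $G$ are uniformly continuous on bounded sets, uniformly in $(t,a)$;
- each set $\Sigma(t,x,A)$ is totally bounded.

On first reading, take $|\cdot|=\|\cdot\|$. Then (C) is exactly the usual *trace condition*
$$\lim_{N\to\infty}\sup_a\|Q_N\Sigma(t,x,a)\|^2=0\quad\text{for all }(t,x),\tag{Tr}$$
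where $Q_N$ removes the first $N$ coordinates in an orthonormal basis.

**Theorem 1.** *Assume (H1) and (H2).*

*(a) $V$ is a solution and is uniformly continuous on bounded sets.*

*(b) Every supersolution $v$ satisfies $v\ge V$.*

*(c) Under (C), every subsolution $u$ satisfies $u\le V$.*

*In particular, under (C), $V$ is the unique solution.*

### The Volterra problem

In [PT], $H=W^{1,2}([0,T];\mathbb R^n)$ and
$$\Gamma(t,x,a)(s)=\phi^1_t(s,x(t),a)+\phi^2_t(s,a)\,x(s).$$
Here $\phi^1$ and $\partial_s\phi^1$ are continuous, and are uniformly Lipschitz with uniform linear growth in the state variable. The functions $\phi^2$ and $\partial_s\phi^2$ are continuous and bounded. The rewards satisfy (H2), and $\Gamma$ is continuous in $t$ uniformly in $a$. (The last assumption is printed only for $B$. It is also needed for $\Sigma$; see Section 6.)

The main theorem of [PT] is its Proposition 3.4: $V$ is the unique continuous viscosity solution with polynomial growth. We do not consider the separate stochastic-target result in its appendix.

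**Corollary 2.** *In this setting $V$ is always a solution and the smallest supersolution. It is the unique solution in each of these cases:*

*(i) (Tr) holds, as it does whenever $A$ is compact.*

*(ii) $F(t,\cdot,a)$ and $G$ are uniformly continuous for the supremum norm on bounded subsets of $H$, uniformly in $(t,a)$. This includes all Volterra rewards $F=f(t,x(t),a)$, $G=g(x(T))$.*

The proof in [PT] asserts that (Tr) follows from the other hypotheses. It does not, and some restriction is unavoidable.

**Proposition 3.** *There are data satisfying all the hypotheses of [PT, Proposition 3.4], with $n=d=1$ and $A=\mathbb N$, for which the equation has infinitely many locally Lipschitz solutions of quadratic growth.*

### Previous proofs and what is new

The argument of [PT] applies [FGS, Theorem 3.67]. The underlying theory is due to Lions and Święch. Lions [L2] first treated bounded evolutions by way of regularity estimates for value functions. He then extended the Crandall–Ishii lemma to Hilbert spaces [L3], and the comparison theorems of [S, FGS] rest on this extension. The finite-dimensional lemma in turn rests on Alexandrov's theorem and Jensen's lemma [CIL]. The recent treatment of Tang and Zhou [TZ] also goes through a Crandall–Ishii lemma. The coupling approach of [DFKN], in finite dimensions, still uses Jensen's lemma. The works [S, FGS, TZ] also allow unbounded generators, which do not occur here.

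The main contribution of this note is the proof. Lemma 6 replaces that machinery by Itô's formula and one finite-dimensional mollification. We use no almost-everywhere differentiability theorem, PDE regularity theory or measurable selection theorem. The dynamic programming inequalities and the variational principle are proved below. Corollary 2(i) is the conclusion that the argument of [PT] supports. Corollary 2(ii) and Proposition 3 are, to my knowledge, new.

Several ingredients are borrowed:

- Comparing each semisolution with $V$ goes back to Lions [L1]; see also [CGRR].
- Splitting off a finite-dimensional subspace is from [L3], and doubling in a weaker norm is used in [S].
- Mollifying a supersolution of perturbed Bellman equations is Krylov's idea [K2].
- Synchronous coupling is emphasised in [DFKN].
- Section 2 follows Nisio [N] and Krylov [K1].

## 2. Dynamic programming and existence

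We use the basic theory of Lipschitz SDEs in Hilbert space [GM, Chapters 2–3]: well-posedness, Itô's formula, the Markov property for constant controls, and the estimates
$$\mathbb E\|X_s^{t,x,\alpha}-x\|^p\le C_p(1+\|x\|^p)(s-t)^{p/2},\qquad \mathbb E\|X_s^{t,x,\alpha}-X_s^{t,y,\alpha}\|^2\le C\|x-y\|^2\tag{1}$$
for $p\ge2$.

Let $\mathcal U$ be the class of functions on $H$ that have polynomial growth and are uniformly continuous on bounded sets. If $g\in\mathcal U$, then (1) and uniform integrability give $J_{t,s}(\cdot,\alpha;g)\in\mathcal U$, with bounds and moduli independent of $t,s,\alpha$. Hence $V(t,\cdot)\in\mathcal U$, uniformly in $t$.

Call $\varphi\in C^{1,2}$ *regular* if it and its derivatives have polynomial growth. Then $\mathcal L^a\varphi$ is continuous and has polynomial growth, both uniformly in $a$. Itô's formula and (1) give
$$J_{t,t+s}(x,\alpha;\varphi(t+s,\cdot))=\varphi(t,x)+\mathbb E\int_t^{t+s}\mathcal L^{\alpha_r}\varphi(\bar t,\bar x)\,dr+o(s)\tag{2}$$
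as $(t,x,s)\to(\bar t,\bar x,0)$, uniformly in $\alpha$.

A *scheme* $\pi$ on $[t,T]$ consists of a partition $t=t_0<\dots<t_\ell=T$ and a nonempty finite set $A_\pi\subset A$. Define functions in $\mathcal U$ by
$$g_\ell=G,\qquad g_i=\max_{a\in A_\pi}J_{t_i,t_{i+1}}(\cdot,a;g_{i+1}),\qquad V^\pi=g_0.\tag{3}$$

**Lemma 4.** *We have $V^\pi\le V(t,\cdot)$, and $V^{\pi_n}\uparrow V(t,\cdot)$ for some sequence of schemes. For $t<s\le T$,*
$$\sup_{a\in A}J_{t,s}(x,a;V(s,\cdot))\le V(t,x)\le\sup_\alpha J_{t,s}(x,\alpha;V(s,\cdot)).\tag{4}$$

*Proof.* We may assume that $F$ is continuous. Indeed, take $(z_j)$ dense in $[0,T]\times H$ and add $\sum_j2^{-j}\min(1,|F(z_j,a)-F(z_j,a')|)$ to the metric of $A$. This preserves separability and the Borel sets.

A *$\pi$-control* equals, on each $(t_i,t_{i+1}]$, an $\mathcal F_{t_i}$-measurable element of $A_\pi$. For such a control, backward conditioning gives
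$$J_{t,T}(x,\alpha;G)\le J_{t,t_i}(x,\alpha;g_i)\quad\text{for all }i.\tag{5}$$
Equality holds for the control that always picks the first maximiser in (3) at the current state. So $V^\pi(x)$ is the best reward among $\pi$-controls.

Let $\pi_n$ have $2^n$ equal steps and the first $n$ points of a dense sequence $(a_j)$. The classes of $\pi_n$-controls increase, and their union is dense for convergence in $dr\otimes\mathbb P$-measure. To see this, first replace $\alpha_r$ by the nearest of $a_1,\dots,a_N$. Then approximate each indicator $1_{\{\alpha_r=a_j\}}$ in $L^2$ by adapted dyadic step processes, and select the $a_j$ with the largest approximant.

If $\alpha^n\to\alpha$ in measure, Gronwall's lemma and dominated convergence give
$$\sup_r\mathbb E\|X^n_r-X_r\|^2\le C\,\mathbb E\int_t^T\|\Gamma(r,X_r,\alpha^n_r)-\Gamma(r,X_r,\alpha_r)\|^2dr\to0.$$
The rewards converge by uniform integrability. Thus $V^{\pi_n}\uparrow V(t,\cdot)$.

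For the right inequality in (4), insert $s$ into $\pi_n$ and use (5) with $t_i=s$, noting that $g_i\le V(s,\cdot)$. For the left one, take the schemes $\pi_n$ on $[s,T]$ and adjoin the time $t$ and the action $a$. This gives $J_{t,s}(x,a;V^{\pi_n})\le V(t,x)$, and monotone convergence concludes. ∎

**Proof of Theorem 1(a).** By (4),
$$|V(t,x)-V(s,x)|\le\sup_\alpha|J_{t,s}(x,\alpha;V(s,\cdot))-V(s,x)|.$$
By (1), this tends to $0$ with $s-t$, uniformly on bounded sets. So $V$ is uniformly continuous on bounded sets.

Suppose $V-\varphi$ has a local maximum, equal to $0$, at $(t,x)$ with $t<T$. After a cut-off, $\varphi$ is regular. For some $p\ge4$, all $y$ and all small $s$, we have $(V-\varphi)(t+s,y)\le C\|y-x\|^p$. Therefore $\mathbb E(V-\varphi)(t+s,X_{t+s})\le Cs^2$, uniformly in $\alpha$. The right inequality in (4), together with (2), gives
$$0\le s\sup_a\mathcal L^a\varphi(t,x)+o(s).$$
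At a local minimum, the left inequality in (4) gives in the same way $\mathcal L^a\varphi(t,x)\le0$ for each $a$. ∎

## 3. The key lemma

To produce maxima we use the Hilbert-space case of the Borwein–Preiss principle [BP].

**Lemma 5.** *Let $f$ be real-valued, upper semicontinuous and bounded above on a nonempty closed subset of a Hilbert space, and let $\varepsilon>0$. There are points $\bar z,z^*$ such that $\|\bar z-z^*\|\le1$, $f(\bar z)\ge\sup f-\varepsilon$, and $\bar z$ maximises $f-\varepsilon\|\cdot-z^*\|^2$.*

*Proof.* Set $f_0=f$ and $f_{n+1}=f_n-\varepsilon2^{-n-1}\|\cdot-z_n\|^2$. Choose the $z_n$ successively so that $f_n(z_n)\ge\sup f_n-\varepsilon8^{-n-1}$ and $f_n(z_n)$ is nondecreasing. This is possible because $f_{n+1}(z_n)=f_n(z_n)$. Then
$$\varepsilon2^{-n-1}\|z_{n+1}-z_n\|^2=f_n(z_{n+1})-f_{n+1}(z_{n+1})\le\varepsilon8^{-n-1}.$$
So $z_n\to\bar z$ with $\|z_n-\bar z\|\le1$. Put $z^*=\sum_{n\ge0}2^{-n-1}z_n$. The $f_n$ decrease, uniformly on bounded sets, to $f_\infty=f-\varepsilon\|\cdot-z^*\|^2-\text{const}$. Upper semicontinuity gives $f(\bar z)\ge f_\infty(\bar z)\ge\lim f_n(z_n)$. This limit is at least $\sup f_\infty$ and at least $f(z_0)$. ∎

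**Lemma 6.** *Assume (C). Let $u$ be a subsolution, let $\phi,\chi$ be regular, and let $K>0$. Suppose that*
$$(u-\phi)(t,\bar x+h)-(V-\chi)(t,\bar y+k)-K|h-k|^2$$
*attains its maximum over $[0,T]\times H\times H$ at $(\bar t,0,0)$, with $\bar t<T$. Then*
$$\sup_a\Big\{\mathcal L^a\phi(\bar t,\bar x)-\mathcal L^a\chi(\bar t,\bar y)+2K|\Sigma(\bar t,\bar x,a)-\Sigma(\bar t,\bar y,a)|^2\Big\}\ge0.$$

*Proof.* Write $\tilde u(t,h)=(u-\phi)(t,\bar x+h)$ and $\tilde V(t,k)=(V-\chi)(t,\bar y+k)$. By adding constants, assume that both vanish at $(\bar t,0)$. Add $(t-\bar t)^2+\|x-\bar x\|^4$ to $\phi$, and subtract $\|y-\bar y\|^{2m}$ from $\chi$, with $m\ge2$ a large integer. The conclusion is unchanged. Now $\tilde V\to+\infty$ as $\|k\|\to\infty$, uniformly in $t$, and
$$\tilde u(t,h)-\tilde V(t,k)\le K|h-k|^2-(t-\bar t)^2-\|h\|^4-\|k\|^{2m}.\tag{6}$$

Fix $\varepsilon>0$. By (C), there is a finite-dimensional subspace $E\subset H$ such that
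$$\sup_a|Q\Sigma(\bar t,\bar x,a)|\le\varepsilon,\tag{7}$$
where $P$ is the $|\cdot|$-orthogonal projection onto $E$ and $Q=I-P$. Both are bounded operators on $H$. Let $M$ bound $\|\Gamma(t,x,a)\|$ for $\|x-\bar x\|\le1$.

*Step 1: inf-convolution.* For $\xi\in E$ define
$$w(t,\xi)=\inf_{k\in H}\Psi(t,\xi,k),\qquad\Psi(t,\xi,k)=\tilde V(t,k)+2K|\xi-k|^2.$$
For bounded $\xi$ only bounded $k$ matter, and $\Psi$ is uniformly continuous on bounded sets. So $w$ is continuous. It is bounded below and grows at most quadratically. Since $|h-k|^2\le2|Ph-k|^2+2|Qh|^2$, (6) gives
$$\tilde u(t,h)\le w(t,Ph)+2K|Qh|^2-(t-\bar t)^2-\|h\|^4.\tag{8}$$
Inequality (6) also gives $\Psi(\bar t,0,k)\ge\|k\|^{2m}$. Hence $w(\bar t,0)=0$, and near-minimisers are small: if $(t,\xi)\to(\bar t,0)$ and $\Psi(t,\xi,k)-w(t,\xi)\to0$, then $\Psi(\bar t,0,k)\to0$, so $\|k\|\to0$.

*Step 2: coupling.* Let $a\in A$, $\beta\in E$ and $\gamma\in E^d$, with $|\beta|,|\gamma|\le M$. Given $(t,\xi)$ and a small $s>0$, choose $k$ with $\Psi(t,\xi,k)\le w(t,\xi)+s^2$. Drive two processes by the same noise:
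$$\xi_r=\xi+\beta(r-t)+\gamma(W_r-W_t),\qquad k_r=X_r^{t,\bar y+k,a}-\bar y.$$
Let $(t,\xi,s)\to(\bar t,0,0)$. All error terms below are uniform in $a,\beta,\gamma$. By Step 1 and (1), $\xi_r$ and $k_r$ tend to $0$ in every $L^p$, uniformly for $r\in[t,t+s]$.

Subtract (2), applied to $\chi$, from the left inequality in (4). This gives
$$\mathbb E\tilde V(t+s,k_{t+s})\le\tilde V(t,k)-s\,\mathcal L^a\chi(\bar t,\bar y)+o(s).$$
By Itô's formula, with $B$ and $\Sigma$ evaluated at $(r,\bar y+k_r,a)$,
$$\begin{aligned}\mathbb E|\xi_{t+s}-k_{t+s}|^2-|\xi-k|^2&=\mathbb E\int_t^{t+s}\big(2(\xi_r-k_r)\cdot(\beta-B)+|\gamma-\Sigma|^2\big)dr\\&=s\,|\gamma-\Sigma(\bar t,\bar y,a)|^2+o(s).\end{aligned}$$
Now use $w(t+s,\xi_{t+s})\le\Psi(t+s,\xi_{t+s},k_{t+s})$. For all $(t,\xi,s)$ near $(\bar t,0,0)$, and all $a,\beta,\gamma$ as above, we obtain
$$\mathbb E\,w(t+s,\xi+\beta s+\gamma W_s)-w(t,\xi)\le s\,c(a,\gamma),\tag{9}$$
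where
$$c(a,\gamma)=-\mathcal L^a\chi(\bar t,\bar y)+2K|\gamma-\Sigma(\bar t,\bar y,a)|^2+\varepsilon.$$

*Step 3: mollification.* Take a smooth probability density $\rho$ with compact support in $(0,1)\times E$, and put $w_n(z)=\int w(z+\zeta/n)\rho(\zeta)\,d\zeta$. The functions $w_n$ are smooth, have derivatives of at most quadratic growth, and converge locally uniformly to $w$.

Inequality (9) is preserved by averaging small translates. So for large $n$ it holds for $w_n$, with $(t,\xi)$ in a neighbourhood $N$ of $(\bar t,0)$ that does not depend on $n$. Divide by $s$ and let $s\downarrow0$:
$$\partial_tw_n+Dw_n[\beta]+\tfrac12D^2w_n[\gamma]\le c(a,\gamma)\quad\text{on }N,\text{ for all }a\text{ and }|\beta|,|\gamma|\le M.\tag{10}$$

*Step 4: testing $u$.* Apply Lemma 5, with parameter $1/n$, to
$$f_n(t,h)=\tilde u(t,h)-w_n(t,Ph)-2K|Qh|^2$$
on a small fixed closed neighbourhood of $(\bar t,0)$ in $[0,T)\times H$. By (8), $f_n\le o(1)-(t-\bar t)^2-\|h\|^4$ there, while $f_n(\bar t,0)\to0$. So the resulting points $(t_n,h_n)$ tend to $(\bar t,0)$. For large $n$ they are local maxima of $f_n$ minus a quadratic whose derivatives at $(t_n,h_n)$ are $O(1/n)$.

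Write $(B_n^a,\Sigma_n^a)=\Gamma(t_n,\bar x+h_n,a)$. Combine the subsolution inequality with (10) for $\beta=PB^a_n$ and $\gamma=P\Sigma^a_n$:
$$0\le\sup_a\Big\{\mathcal L^a\phi(t_n,\bar x+h_n)+c(a,P\Sigma_n^a)+4K\,Qh_n\cdot QB_n^a+2K|Q\Sigma_n^a|^2\Big\}+O(1/n).$$
Each term converges uniformly in $a$ as $n\to\infty$, and the third tends to $0$. Pass to the limit, use (7), and let $\varepsilon\downarrow0$. ∎

No bound on $D^2w_n$ is needed, because (10) holds for all $\beta,\gamma$ at once. We can insert the exact coefficients at the point where $u$ is touched.

## 4. Comparison

**Proof of Theorem 1(c).** Suppose that $u>V$ somewhere. Let
$$\psi(t,x)=\delta e^{-\lambda t}(1+\|x\|^2)^m,$$
where the integer $m$ is so large that $2m$ exceeds the growth exponents of $u$ and $V$. By linear growth of $\Gamma$, we can fix $\lambda$, independently of $\delta$, so that
$$\mathcal L^a\psi-F(\cdot,\cdot,a)\le-\psi\le-\eta,\qquad\eta=\delta e^{-\lambda T}.$$
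Fix $\delta>0$ so small that $\theta=\sup(u-V-2\psi)>0$. Set
$$\Phi_K(t,x,y)=(u-\psi)(t,x)-(V+\psi)(t,y)-K|x-y|^2,\qquad M_K=\sup\Phi_K.$$
The numbers $M_K$ are finite, nonincreasing in $K$ and at least $\theta$. So they converge as $K\to\infty$.

Apply Lemma 5 to $\Phi_K$ with parameter $1/K$. It gives points $\bar z=(\bar t,\bar x,\bar y)$ and $(t^*,x^*,y^*)$. For large $K$ we have $\Phi_K(\bar z)\ge\theta/2$, so $\bar x$ and $\bar y$ stay bounded. Moreover,
$$\tfrac K2|\bar x-\bar y|^2=\Phi_{K/2}(\bar z)-\Phi_K(\bar z)\le M_{K/2}-M_K+1/K\to0.\tag{11}$$
If $\bar t=T$, then $\theta/2\le G(\bar x)-G(\bar y)$. By (C) and (11), this is impossible for large $K$.

Expanding $|x-y|^2$ around $(\bar x,\bar y)$ shows that Lemma 6 applies with
$$\begin{aligned}\phi(t,x)&=\psi(t,x)+2K(\bar x-\bar y)\cdot x+K^{-1}\big((t-t^*)^2+\|x-x^*\|^2\big),\\ \chi(t,y)&=-\psi(t,y)+2K(\bar x-\bar y)\cdot y-K^{-1}\|y-y^*\|^2.\end{aligned}$$
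Using the Lipschitz bound in (C), we get
$$0\le-2\eta+\sup_a\big(F(\bar t,\bar x,a)-F(\bar t,\bar y,a)\big)+CK|\bar x-\bar y|^2+C/K.$$
By (11) and (C), the right side tends to $-2\eta<0$. This is a contradiction. ∎

**Proof of Theorem 1(b).** Fix a scheme. We show by backward induction that the functions in (3) satisfy $g_i\le v(t_i,\cdot)$. This holds for $i=\ell$.

Assume it for $i+1$, and fix $a\in A_\pi$. Then $-v$ is a subsolution for the problem with horizon $t_{i+1}$, control set $\{a\}$, and rewards $-F$ and $-g_{i+1}$. That problem satisfies (C) with $|\cdot|=\|\cdot\|$, because its control set is a single point. Part (c) gives
$$-v(t_i,\cdot)\le-J_{t_i,t_{i+1}}(\cdot,a;g_{i+1}).$$
Since $a\in A_\pi$ is arbitrary, the induction is complete. Thus $V^\pi\le v(t,\cdot)$, and Lemma 4 gives $V\le v$. ∎

## 5. The Volterra lift

**Proof of Corollary 2.** We use three standard facts about Sobolev spaces on an interval [LM, Chapter 1]:

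- $W^{1,2}$ embeds compactly in the Hilbert space $W^{3/4,2}$.
- $W^{3/4,2}$ embeds continuously in $C^0$.
- On either Sobolev space, multiplication by $\mu\in C^1$ has norm at most $C\|\mu\|_{C^1}$.

The maps $(t,p,a)\mapsto\phi^1_t(\cdot,p,a)$ and $(t,a)\mapsto\phi^2_t(\cdot,a)$ are continuous into $C^1$. The first is uniformly Lipschitz with linear growth in $p$, and the second is bounded. Hence $\Gamma$ is continuous with linear growth, and it is uniformly Lipschitz in $x$ for each of the two Sobolev norms. So (H1) holds, and Theorem 1(a) and (b) apply.

In case (i), (C) holds with $|\cdot|=\|\cdot\|$. If $A$ is compact, then so is $\Sigma(t,x,A)$, which gives (Tr).

In case (ii), let $|\cdot|$ be a small multiple of the $W^{3/4,2}$ norm. It controls the supremum norm, so $F$ and $G$ have the required continuity. The set $\Sigma(t,x,A)$ is bounded in $H^d$, hence totally bounded for $|\cdot|$. So (C) holds.

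Finally, let $F=f(t,x(t),a)$ and $G=g(x(T))$. Restricting (H2) to constant functions shows that $f$ and $g$ are uniformly continuous on bounded sets, uniformly in $a$. These rewards therefore fall under (ii). ∎

## 6. Compactness cannot simply be dropped

**Proof of Proposition 3.** Let $A=\{1,2,\dots\}$, and let $e_a(s)=c_a\cos(a\pi s/T)$ be normalised in $H=W^{1,2}([0,T])$. These functions are orthonormal, and $e_a$ and $e_a'$ are bounded by $\sqrt{2/T}$. Take
$$B=0,\qquad F=0,\qquad\Sigma(t,x,a)=e_a.$$
All the hypotheses of [PT] on the coefficients hold, but $\sup_a\|Q_Ne_a\|=1$ for every $N$. The equation is
$$\partial_tu+\tfrac12\sup_aD^2u[e_a]=0.$$

To build $G$, we use a variant of the classical function $pq\log(p^2+q^2)$:
$$f(p,q)=pq\sin\vartheta,\qquad\vartheta=\tfrac18\log(p^2+q^2),\qquad f(0,0)=0.$$
This function is $C^1$, with $|f|\le(p^2+q^2)/2$, $|f_p|\le2|q|$ and $|f_q|\le2|p|$. For $q\ne0$,
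$$|f_{pp}|\le2|q\vartheta_p|+|pq\vartheta_{pp}|+|pq|\vartheta_p^2\le\tfrac14+\tfrac18+\tfrac1{32}<\tfrac12,$$
and $f(\cdot,0)=0$. The same holds with $p$ and $q$ exchanged. With $x_j=\langle x,e_j\rangle_H$, define
$$G(x)=\sum_{k\ge1}f(x_{2k-1},x_{2k}).$$
Then $|G(x)|\le\|x\|^2/2$ and $|G(x)-G(y)|\le2(\|x\|+\|y\|)\|x-y\|$, so (H2) holds. We claim that
$$u_c(t,x)=G(x)+c(T-t)$$
is a solution for every $c\in[\frac14,\frac12]$.

*Supersolution.* Suppose $u_c-\varphi$ has a local minimum at $(t,x)$ with $t<T$. Then $\partial_t\varphi\le-c$. Restricting to the line $x+\mathbb Re_a$ gives $D^2\varphi[e_a]\le\frac12$. So $\sup_a\mathcal L^a\varphi\le-c+\frac14\le0$.

*Subsolution.* Suppose $u_c-\varphi$ has a local maximum at $(t,x)$ with $t<T$. Then $\partial_t\varphi\ge-c$. Put $h_k^\pm=e_{2k-1}\pm e_{2k}$. As $r\downarrow0$, Taylor's formula gives, uniformly in $k$,
$$G(x+rh_k^\pm)+G(x-rh_k^\pm)-2G(x)\le r^2D^2\varphi[h_k^\pm]+o(r^2).$$
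Since $x_j\to0$, the left side tends to $\pm2r^2\sin(\frac18\log(2r^2))$ as $k\to\infty$. For each sign, let $r\downarrow0$ along values for which this limit equals $2r^2$. We obtain $\liminf_kD^2\varphi[h_k^\pm]\ge2$ for both signs. Since
$$D^2\varphi[h_k^+]+D^2\varphi[h_k^-]=2D^2\varphi[e_{2k-1}]+2D^2\varphi[e_{2k}],$$
it follows that $\sup_aD^2\varphi[e_a]\ge1$. So $\sup_a\mathcal L^a\varphi\ge-c+\frac12\ge0$. ∎

**Remark.** Continuity of $\Sigma$ in $t$, uniformly in $a$, is automatic for compact $A$. In general it cannot be omitted, even for existence. Take $A=\mathbb N$, $B=0$, $F=0$ and $G(x)=x(T)^2$, and let $\Sigma(t,x,a)$ be the constant function $\min(1,a|t-T/2|)$. Then $V=x(T)^2+T-t$ is smooth, but $\sup_a\mathcal L^aV=-1$ at $t=T/2$.

## References

[BP] J. M. Borwein, D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, *Trans. Amer. Math. Soc.* 303 (1987).

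[CGRR] A. Cosso, F. Gozzi, M. Rosestolato, F. Russo, Path-dependent Hamilton–Jacobi–Bellman equation: uniqueness of Crandall–Lions viscosity solutions, arXiv:2107.05959.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

[DFKN] S. Della Corte, F. Fuchs, R. C. Kraaij, M. Nendel, A comparison principle based on couplings of partial integro-differential operators, arXiv:2410.19566.

[FGS] G. Fabbri, F. Gozzi, A. Święch, *Stochastic Optimal Control in Infinite Dimension*, Springer, 2017.

[GM] L. Gawarecki, V. Mandrekar, *Stochastic Differential Equations in Infinite Dimensions*, Springer, 2011.

[K1] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[K2] N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, *Probab. Theory Related Fields* 117 (2000).

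[L1] P.-L. Lions, Optimal control of diffusion processes and Hamilton–Jacobi–Bellman equations, Part 2, *Comm. Partial Differential Equations* 8 (1983).

[L2] P.-L. Lions, Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions, Part I, *Acta Math.* 161 (1988).

[L3] P.-L. Lions, same title, Part III, *J. Funct. Anal.* 86 (1989).

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[N] M. Nisio, On a non-linear semi-group attached to stochastic optimal control, *Publ. RIMS* 12 (1976).

[PT] D. Possamaï, M. Talbi, Optimal control of Volterra integral diffusions and application to contract theory, arXiv:2511.09701.

[S] A. Święch, "Unbounded" second order partial differential equations in infinite dimensional Hilbert spaces, *Comm. Partial Differential Equations* 19 (1994).

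[TZ] S. Tang, J. Zhou, Optimal control of unbounded stochastic evolution systems in Hilbert spaces, arXiv:2602.07793.
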